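\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
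\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\om}{\boldsymbol{\omega}}
\let\leq=\leqslant
\let\geq=\geqslant

\title{A short proof of the multidimensional Lagrange theorem for Klein polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of German and Lakshtanov which extends the Lagrange theorem on
continued fractions to Klein polyhedra. We also show that the restrictions on eigenvalues in that
theorem can be dropped.
\end{abstract}

\section{Introduction}
\label{sec1}

By the Lagrange theorem, {\it the eventually periodic continued fractions are precisely those of
quadratic irrationalities}.

This can be seen in a picture. Take an angle in the plane formed by two rays of irrational slope
issuing from the origin, and take the convex hull of its nonzero integer points. Partial quotients
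can be read off the edges and vertices of this polygon. The resulting sequence is periodic exactly
when the angle is preserved by an element of $\SL_2(\Z)$ of infinite order (see~\cite{Kar}).

In dimension $n\geq2$ the angle is replaced by the cone~$\cC$ generated by a basis
$\om_1,\dots,\om_n$ of~$\R^n$. The {\it coordinates\/} $x_1,\dots,x_n$ of a point~$\bx$ will be
taken in this basis. We assume throughout that $\cC$ is {\it irrational}: every nonzero point
of~$\Z^n$ has all its coordinates nonzero.

\begin{defin}
The {\it Klein polyhedron\/} of~$\cC$ is $K=\conv(\cC\cap\Z^n\setminus\{\boldsymbol0\})$. The
{\it sail\/} of~$\cC$ is $\Pi=\partial K$.
\end{defin}

Moussafir~\cite{Mou} proved that $K$ meets every bounded polyhedron in a polyhedron. So $K$ is
closed and its faces form a locally finite family; those of dimension $n-1$ are called {\it
facets}. We need no other result on sails. Translations by integer points of~$\cC$ map $K$ into
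itself, and $K$ is closed and convex, so
\begin{equation}
\label{eq1}
K+\cC=K.
\end{equation}
All edges of~$K$ are bounded, since an unbounded edge would have an integer direction in~$\cC$, and
such a direction leads into the interior of~$K$.

Arnold asked for a version of the Lagrange theorem in terms of local affine invariants of the sail
(see~\cite{Arn}, and~\cite{Tsu},~\cite{Lac} for related results). Korkina~\cite{Kor} announced an
answer, and German and Lakshtanov~\cite{GL} made it precise and proved it. Another geometric
analogue was later proposed by Bykovskaya~\cite{Byk}.

The proof in~\cite{GL} has two stages. First, local symmetries along a periodic chain of vertices
are glued into one affine operator. We keep this stage, in a condensed form. The second and much
longer stage passes from that operator to a linear symmetry of the cone. It rests on a bound for
the integer distance from a facet to the origin, proved by induction on the dimension with
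Minkowski's theorem, followed by a volume estimate and by asymptotics of Jordan cells along two
filtrations. We replace these by a congruence and by the observation that the images of~$\cC$ are
trapped between two fixed convex sets. The whole proof that periodicity implies symmetry is in
Sections~\ref{sec3} and~\ref{sec4}. Section~\ref{sec5} supplies details for the converse, which
\cite{GL} treats as obvious. The last two sections concern variants of the theorem.

\section{Formulation of the main result}
\label{sec2}

Let $\Aff_n(\Z)$ be the group of operators $\bA\colon\bx\mapsto A\bx+\ba$ with $A\in\SL_n(\Z)$ and
$\ba\in\Z^n$. The {\it edge star\/} $\St_\bv$ of a vertex~$\bv$ of~$\Pi$ is the union of the edges
containing~$\bv$. An operator taking $\St_\bv$ to~$\St_\bw$ necessarily takes $\bv$ to~$\bw$.

A {\it chain\/} is a sequence $\{\bv_i\}_{i\in\Z}$ of vertices in which every $[\bv_i,\bv_{i+1}]$
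is an edge. With a chain we associate the tuples
$$
V_i=(\St_{\bv_i},\dots,\St_{\bv_{i+n-1}}),\qquad W_i=(\St_{\bv_i},\dots,\St_{\bv_{i+n}}).
$$
Operators act on tuples term by term, and $\overline V$ denotes $V$ read backwards. An operator
{\it matches\/} $V$ with~$V'$ if it takes $V$ to~$V'$ or to~$\overline{V'}$.

\begin{defin}
\label{def2}
Let $\fA\subset\Aff_n(\Z)$. A chain is {\it $\fA$-periodic\/} with period $t\geq1$ if

(a) any $n-1$ consecutive vertices are affinely independent and belong to a common facet;

(b) there is a family $\fF\subset\fA$, with $\bA\bB^{-1}\in\fA$ for all distinct $\bA,\bB\in\fF$,
such that any two distinct tuples $V_i,V_j$ with $i\equiv j\pmod t$ are matched by an operator
from~$\fF$, and likewise for $W_i,W_j$.
\end{defin}

\begin{Remark}
This is Definition~3 of~\cite{GL}, where (b) is expressed through colourings of two graphs and
$\fF$ consists of the operators establishing the colourings. We have made two conventions explicit.
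First, \cite{GL} compares unions of stars and allows the order of the vertices to change. As in the
proof given there, we take this to mean that the order is kept or reversed; other permutations are
treated in neither paper. Second, a chain may visit a vertex more than once, as the chain built in
Section~\ref{sec5} does.
\end{Remark}

Let $\fA_0$ consist of the operators in $\Aff_n(\Z)$ whose linear part has the following
properties:

(P1) the number $1$ is not an eigenvalue;

(P2) a nonreal eigenvalue $\alpha$ shares its absolute value with no other eigenvalue
but~$\overline\alpha$.

\begin{Theorem}[German and Lakshtanov]
\label{th1}
For an irrational cone $\cC\subset\R^n$ with sail~$\Pi$, these conditions are equivalent:

{\rm 1)} $A(\cC)=\cC$ for some $A\in\SL_n(\Z)$ of infinite order;

{\rm 2)} $\Pi$ has an $\fA_0$-periodic chain, unbounded in both directions.
\end{Theorem}

In~\cite{GL} the operator in~1) is only required to differ from the identity. Our wording
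strengthens 2)$\Rightarrow$1), and Example~\ref{ex1} below shows that it is necessary for
1)$\Rightarrow$2).

\begin{defin}
A linear operator $A\in\SL_n(\Z)$ is {\it diagonal\/} if $A\om_j$ is a positive multiple of~$\om_j$
for every~$j$. It is {\it hyperbolic\/} if its eigenvalues are positive and its characteristic
polynomial is irreducible over~$\Q$.
\end{defin}

The implication 2)$\Rightarrow$1) is immediate from the next two theorems, since diagonal operators
preserve~$\cC$.

\begin{Theorem}
\label{th2}
Let an unbounded chain be $\fA$-periodic with period~$t$. Then there are $s\in\{t,2t\}$ and
$\bA\in\fA$ of infinite order such that $\bA(\St_{\bv_i})=\St_{\bv_{i+s}}$ for all~$i$.
\end{Theorem}

\begin{Theorem}
\label{th3}
Let $\bA\in\Aff_n(\Z)$ and a vertex~$\bv$ be such that $\bA^m(\St_\bv)$ is an edge star of~$\Pi$
for every $m\in\Z$. If the linear part of~$\bA$ satisfies {\rm(P2)}, then a positive power of~$\bA$
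is linear and diagonal.
\end{Theorem}

For 1)$\Rightarrow$2) we use the following two statements.

\begin{Theorem}
\label{th4}
For every nonidentity diagonal operator~$A$ there is a chain which satisfies {\rm(a)} and has
$\bv_{i+t}=A\bv_i$ for some $t\geq1$ and all~$i$.
\end{Theorem}

\begin{Lemma}
\label{lem1}
The characteristic polynomial of a nonidentity diagonal operator~$A$ is a power of a polynomial of
degree at least~$2$, irreducible over~$\Q$.
\end{Lemma}

\begin{proof}
Let $f$ be an irreducible factor. Then $f(A)$ annihilates a nonzero integer point. All coordinates
of this point are nonzero, so $f(A)=0$. If $\deg f=1$, then $A$ is a positive scalar with
determinant~$1$, that is, the identity.
\end{proof}

An operator as in~1) permutes the edges of~$\cC$, so it has a nonidentity diagonal power~$A$. By
Lemma~\ref{lem1} the family $\fF=\{A^m\mid m\neq0\}$ lies in~$\fA_0$, and hence the chain of
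Theorem~\ref{th4} is $\fA_0$-periodic. It is unbounded in both directions because $A$ has
eigenvalues on both sides of~$1$ and $\bv_0$ has positive coordinates. Thus Theorem~\ref{th1}
follows from Theorems~\ref{th2}--\ref{th4}.

\begin{Example}
\label{ex1}
Let $S\in\SL_3(\Z)$ permute the standard basis cyclically, and let $\om=(1,\xi,\eta)$ in that
basis, with $\xi,\eta$ algebraically independent. The cone generated by $\om,S\om,S^2\om$ is
$S$-invariant. It is irrational, as the normals to its facets are the cyclic permutations of
$(\xi^2-\eta,\ \eta^2-\xi,\ 1-\xi\eta)$. An integer matrix with eigenvector~$\om$ is scalar, so by
Theorems~\ref{th2} and~\ref{th3} condition~2) fails.
\end{Example}

We also obtain the two variants of Theorem~\ref{th1} given in~\cite{GL}. Let $\fA_1$ consist of the
operators in~$\fA_0$ whose linear part has no multiple eigenvalues. The first variant is Theorem~4
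of~\cite{GL}.

\begin{Theorem}
\label{th5}
The cone $\cC$ is preserved by a hyperbolic operator if and only if $\Pi$ has an $\fA_1$-periodic
chain, unbounded in both directions.
\end{Theorem}

The second, Theorem~5 of~\cite{GL}, is the case $n=3$ of the following statement.

\begin{Theorem}
\label{th6}
For every $n$, Theorem~\ref{th1} remains true with $\Aff_n(\Z)$ in place of~$\fA_0$. If $n$ is
prime, the operator in~{\rm1)} can be chosen hyperbolic.
\end{Theorem}

\section{Proof of Theorem~\ref{th2}}
\label{sec3}

The argument is a shortened form of the one in~\cite[Section~3]{GL}.

\begin{Lemma}
\label{lem2}
An operator in $\Aff_n(\Z)$ is determined by the images of $n-1$ consecutive stars of a chain
satisfying~{\rm(a)}.
\end{Lemma}

\begin{proof}
Suppose that an operator preserves each of these stars, and let $\St_\bv$ be one of them. The
operator preserves the $n$-dimensional polytope $\conv\St_\bv$. So it has finite order and fixes
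the centroid of that polytope, an interior point of~$K$. By~(a), this point and the $n-1$ vertices
span a hyperplane, which is fixed pointwise. Since the determinant is~$1$, all the eigenvalues
equal~$1$. Having finite order, the operator is the identity.
\end{proof}

Let $\bB$ and $\bC$ match $V_0$ with $V_t$ and~$V_{2t}$ respectively; we take the identity if the
tuples coincide, and an element of~$\fF$ otherwise. Then $\bB(V_0)=V_t$, or $\bC(V_0)=V_{2t}$, or
else $\bC\bB^{-1}(V_t)=V_{2t}$. Thus some $\bA\in\fA\cup\{\mathrm{id}\}$ takes some $V_k$
to~$V_{k+s}$, where $s\in\{t,2t\}$.

Write $V\sim V'$ if an element of $\Aff_n(\Z)$ takes $V$ to~$V'$. For every $i$ we have
$$
V_i\sim V_{i+s}\iff V_{i+1}\sim V_{i+s+1}.
$$
Indeed, if $W_i\sim W_{i+s}$, both sides hold. Otherwise $W_i\sim\overline W_{i+s}$, so
$V_i\sim\overline V_{i+s+1}$ and $V_{i+s}\sim\overline V_{i+1}$, and the equivalence follows again.

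Hence for every $i$ some operator takes $V_i$ to~$V_{i+s}$. By Lemma~\ref{lem2} the operators for
$i$ and $i+1$ coincide, so all of them equal~$\bA$. Since the chain is unbounded, $\bA$ has
infinite order. In particular, $\bA\in\fA$. \qed

\section{Proof of Theorem~\ref{th3}}
\label{sec4}

Let $A$ be the linear part of~$\bA$. Put $P=\conv\St_\bv$, and let $T$ be the convex cone generated
by $\St_\bv-\bv$. For every $m\in\Z$ the polyhedron $\bA^m(K)$ has $\bv$ as a vertex, with the same
edge star~$\St_\bv$. Together with~\eqref{eq1} this gives
\begin{equation}
\label{eq2}
P\subset\bA^m(K)\subset\bv+T,\qquad A^m(\cC)\subset T.
\end{equation}
The cone $T$ is closed and contains no line, so there is a linear form~$h$ with
\begin{equation}
\label{eq3}
h(\bx)\geq|\bx|\quad\text{for all }\bx\in T.
\end{equation}

\smallskip
{\it Step 1: a power of $\bA$ is linear.} Put $\ba_m=\bA^m(\boldsymbol0)$. Then $\bA^m(K)$ is the
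convex hull of the integer points of the cone $\ba_m+A^m(\cC)$ other than its apex~$\ba_m$. Since
$\bv\in\cC\subset T$, we can fix an integer $q\geq2$ so large that $\bp=\bv+\bv/(q-1)$ lies in~$P$.

The operator $\bA$ permutes the finite set $\Z^n/q\Z^n$, so $\ba_m\in q\Z^n$ for infinitely
many~$m$. For these~$m$,
$$
\bv+\frac1q\,\ba_m=\frac{q-1}q\,\bp+\frac1q\,\ba_m
$$
is an integer point lying strictly between $\bp\in\bA^m(K)$ and the apex. It therefore belongs
to~$\bA^m(K)$, and \eqref{eq2} gives $\ba_m\in T$. We also have $\bv-\ba_m\in A^m(\cC)\subset T$.
Hence $|\ba_m|\leq h(\ba_m)\leq h(\bv)$. So two of the integer points~$\ba_m$ coincide, and a
positive power of~$\bA$ fixes the origin.

The hypotheses of the theorem pass to powers, so from now on we assume that $\bA=A$.

\smallskip
{\it Step 2: the growth of $A^m\om_j$.} Let $E_j$ be the projection $\bx\mapsto x_j\om_j$. If
$\bx\in P$, then $A^{-m}\bx\in\cC$ by~\eqref{eq2}. So the $n$ vectors $A^mE_jA^{-m}\bx$ lie in
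$A^m(\cC)\subset T$. Their sum is~$\bx$, and \eqref{eq3} yields
$$
|A^mE_jA^{-m}\bx|\leq h(\bx).
$$
As $P$ spans~$\R^n$, the sequence $\{A^mE_jA^{-m}\bz\}_{m\in\Z}$ is bounded for every
$\bz\in\mathbb{C}^n$.

Fix $j$, and let $f$ be any factor of the characteristic polynomial of~$A$ that is irreducible
over~$\Q$. The kernel of $f(A)$ in~$\mathbb{C}^n$ is spanned by eigenvectors, because $f$ has
simple roots, and it contains a nonzero integer point. By irrationality, one of these
eigenvectors~$\bz$ has $z_j\neq0$. Let $\lambda$ be its eigenvalue and put $\mu_j=|\lambda|$. Since
$A^mE_jA^{-m}\bz=z_j\lambda^{-m}A^m\om_j$, the sequence
$$
\by_m=\mu_j^{-m}A^m\om_j,\qquad m\in\Z,
$$
is bounded.

\smallskip
{\it Step 3: averaging, as in Perron--Frobenius theory.} On the complex span of the~$\by_m$ all
integer powers of $A/\mu_j$ are uniformly bounded. So this operator is diagonalizable there, with
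eigenvalues on the unit circle. Thus
\begin{equation}
\label{eq4}
\by_m=\sum_\zeta\zeta^m\bc_\zeta,\qquad A\bc_\zeta=\mu_j\zeta\,\bc_\zeta,\qquad
\bc_\zeta\neq\boldsymbol0,
\end{equation}
where $\zeta$ runs over a finite subset of the unit circle. The $\bc_\zeta$ are linearly
independent, so $|\by_m|$ is bounded away from zero. Since $\by_m\in T$, the numbers $h(\by_m)$
have a positive lower bound. Hence the averages $(\by_1+\dots+\by_N)/N$ do not tend to zero, which
means that $\zeta=1$ occurs in~\eqref{eq4}.

So $\mu_j$ is an eigenvalue of~$A$. Now (P2) leaves only $\zeta=\pm1$ in~\eqref{eq4}, whence
$A^2\om_j=\mu_j^2\om_j$. This holds for every~$j$, so $A^2$ is diagonal. \qed

\section{Proof of Theorem~\ref{th4}}
\label{sec5}

For $n\leq3$ every chain satisfies~(a), and it is enough to join a vertex $\bv$ to~$A\bv$ by a path
of edges and apply the powers of~$A$. The only purpose of this section is to secure~(a) in higher
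dimensions. We do it with Petrie polygons (see~\cite{Cox},~\cite{Wil}), which requires us to avoid
unbounded facets.

\begin{Lemma}
\label{lem3}
There are bounded facets $G_0,\dots,G_r$ with $G_r=A(G_0)$ such that any two consecutive ones share
a face of dimension $n-2$.
\end{Lemma}

\begin{proof}
Fix $\bu\in K$. By irrationality, the smallest rational subspace containing~$\om_j$ contains a
vector~$\bz_j$ whose first coordinate exceeds~$u_1$. For large~$R$, the set
$\Pi_R=\{\bx\in\Pi\mid x_2,\dots,x_n>R\}$ is by~\eqref{eq1} the graph of a convex function on
$(R,\infty)^{n-1}$, and for $\bx\in\Pi_R$ all the points $\bx+\bz_j$ are interior to
$\bu+\cC\subset K$. The hyperplane of a facet through such an~$\bx$ is rational and not parallel
to~$\bz_j$, so it is not parallel to~$\om_j$. Its inner normal is therefore positive on every
$\om_j$, and the facet is bounded.

As $A$ is diagonal, we can choose $\bx$ in the relative interior of a facet so that both $\bx$ and
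$A\bx$ lie in~$\Pi_R$. A generic broken line in $\Pi_R$ from $\bx$ to~$A\bx$ misses the faces of
dimension less than $n-2$, and the facets it crosses form the required sequence.
\end{proof}

A {\it flag\/} is a sequence of faces $\Phi=(F_0\subset\dots\subset F_{n-1})$ with $\dim F_k=k$ and
$F_{n-1}$ bounded. For $k\leq n-2$ exactly one other flag $s_k\Phi$ differs from~$\Phi$ only
in~$F_k$. It is a standard property of convex polytopes that the involutions $s_k$ connect all the
flags of a given facet.

Put $\tau=s_{n-2}\cdots s_1s_0$, and let $\bu_i$ be the vertex of $\tau^i\Phi$. The periodic chain
$\{\bu_i\}$ is the {\it Petrie polygon\/} of~$\Phi$. We have
\begin{equation}
\label{eq5}
\aff(\bu_0,\dots,\bu_k)=\aff F_k,\qquad 0\leq k\leq n-1.
\end{equation}
This follows by induction on~$k$, since the $(k-1)$-dimensional faces of $\Phi$ and $\tau\Phi$ are
distinct and lie in~$F_k$. So any $n$ consecutive vertices of a Petrie polygon are affinely
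independent, and its period is at least~$n$.

Call $\Psi$ a {\it neighbour\/} of~$\Phi$ if these flags differ in just one face, of positive
dimension. Let $\{\bw_i\}$ be the Petrie polygon of a neighbour. We claim that the chain
$$
\dots,\ \bu_{-2},\ \bu_{-1},\ \bu_0=\bw_0,\ \bw_1,\ \bw_2,\ \dots
$$
satisfies~(a). Let $a,b\geq0$ and $a+b=n-2$. The points $\bw_0,\dots,\bw_b$ are affinely
independent. They lie in the $b$-dimensional face of~$\Psi$, hence in~$F_{b+1}$, and
so by~\eqref{eq5} in $\aff(\bu_0,\dots,\bu_{b+1})$. Since the $n$ points
$\bu_{-a},\dots,\bu_{b+1}$ are affinely independent, so are
$\bu_{-a},\dots,\bu_{-1},\bw_0,\dots,\bw_b$. All of them lie in~$F_{n-1}$, which proves the claim.

Now take a flag $\Phi$ of~$G_0$. By Lemma~\ref{lem3} and the identity $s_0=s_1\cdots s_{n-2}\tau$,
we can get from $\Phi$ to~$A\Phi$ by moves of two kinds: applying~$\tau$, and passing to a
neighbour. Extend this sequence of flags in both directions by the powers of~$A$. For each flag in
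turn, walk through one full period of its Petrie polygon, and take one more step if the next move
is~$\tau$. Any $n-1$ consecutive vertices of the resulting chain involve at most one change of
polygon, so (a) holds by the claim. By construction, $A$ shifts this chain. \qed

\section{Proof of Theorem~\ref{th5}}
\label{sec6}

A hyperbolic operator preserving $\cC$ has a diagonal power, all of whose nonzero powers lie
in~$\fA_1$. Theorem~\ref{th4} then gives the chain, as in Section~\ref{sec2}.

Conversely, given the chain, Theorems~\ref{th2} and~\ref{th3} provide a diagonal operator~$D$ which
shifts its stars by a positive multiple~$N$ of the period. Apply Theorem~\ref{th2} again, with
period~$N$. We get an operator in~$\fA_1$ which shifts the stars by $N$ or~$2N$, and by
Lemma~\ref{lem2} it equals $D$ or~$D^2$. So $D$ has no multiple eigenvalues, and it is hyperbolic by
Lemma~\ref{lem1}. \qed

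\section{Proof of Theorem~\ref{th6}}
\label{sec7}

For prime $n$ every nonidentity diagonal operator is hyperbolic, by Lemma~\ref{lem1}. So it is
enough to prove Theorem~\ref{th3} without~(P2), which was used only in the last paragraph of its
proof. After Step~1, replace $A$ by a power for which no ratio of distinct eigenvalues is a root of
unity. We show that all the eigenvalues are then real, so that (P2) holds. The device of a
conjugate of largest absolute value, used below, is a familiar one; compare~\cite{Boy}.

By~\eqref{eq4}, the number $\mu_j$ does not depend on the factor~$f$ chosen in Step~2. As the
$\om_j$ form a basis, Steps~2 and~3 give two facts:

(i) the absolute values of the eigenvalues are the numbers $\mu_j$, and these are themselves
eigenvalues;

(ii) every irreducible factor of the characteristic polynomial has a root of absolute
value~$\mu_j$, for every~$j$.

Let $\Gamma$ be the Galois group of the characteristic polynomial. We use Kronecker's theorem: an
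algebraic integer whose conjugates all have absolute value~$1$ is a root of unity. Every
eigenvalue~$\alpha$ is an algebraic unit, so we may apply this to $\alpha/\overline\alpha$ and get
\begin{equation}
\label{eq6}
|\sigma(\alpha)|=|\sigma(\overline\alpha)|\ \text{ for all }\sigma\in\Gamma
\quad\Longrightarrow\quad\alpha\in\R.
\end{equation}
Put $\nu(\alpha)=\sum_{\sigma\in\Gamma}|\sigma(\alpha)|$; conjugate eigenvalues have the same value
of~$\nu$. For nonreal~$\alpha$, the inequality of arithmetic and geometric means and~\eqref{eq6}
give
$$
\nu(|\alpha|)=\sum_{\sigma\in\Gamma}\sqrt{|\sigma(\alpha)|\,|\sigma(\overline\alpha)|}<\nu(\alpha).
$$
So by~(i) an eigenvalue with the least value of~$\nu$ is real, and so are all its conjugates.
By~(i) and~(ii) these conjugates generate the field $\Q(\mu_1,\dots,\mu_n)$. The subgroup
$H\subset\Gamma$ fixing this field is therefore normal, and it contains complex conjugation.

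In any $H$-orbit of eigenvalues choose $\gamma$ of largest absolute value. For $\sigma\in H$ we
have $\sigma(\gamma)\sigma(\overline\gamma)=|\gamma|^2$. Both factors belong to the orbit, so
$|\sigma(\gamma)|=|\gamma|$. Thus the absolute value is constant on $H$-orbits. Since $H$ is
normal, $\sigma(\alpha)$ and $\sigma(\overline\alpha)$ lie in one $H$-orbit for every
eigenvalue~$\alpha$ and every $\sigma\in\Gamma$. By~\eqref{eq6}, $\alpha$ is real. \qed

\end{document}
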